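# Skew derivations and the growth of Nichols algebras of $U_q(\mathfrak g)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A direct proof is given of Ufer's criterion for the Nichols algebra of a finite-dimensional $U_q(\mathfrak g)$-module to have finite Gelfand–Kirillov dimension. The proof takes place inside the given algebra. It needs no reduction to diagonal braidings, no PBW basis and no Weyl groupoid. Ufer's reduction theorem is proved separately, for arbitrary Hopf algebras with bijective antipode.

## 1 Introduction

The Nichols algebra $\mathfrak B(M)$ takes the place of the symmetric algebra when the flip on $M\otimes M$ is replaced by a braiding. Unlike a symmetric algebra, it need not grow polynomially. For modules over $U_q(\mathfrak g)$ with a braiding of symmetric exponential type, Ufer [U1, Section 8] showed that the growth is governed by an extension $(b_{ij})$ of the Cartan matrix of $\mathfrak g$. The Gelfand–Kirillov dimension is finite exactly when $(b_{ij})$ is of finite type.

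The known proof is indirect. First $M$ is made into a Yetter–Drinfeld module over an enlargement of $U_q^{\le0}(\mathfrak g)$. Then a reduction theorem [U1, Section 7], which extends an observation of Rosso [R], embeds $\mathfrak B(M)$ in a Nichols algebra of diagonal type. Finally one applies a PBW theorem for triangular braidings [U2] and the solution of the diagonal case [R, AS2]. Later forms of the reduction appear in [HS, Section 8] and [AA2]. A later treatment of the diagonal case [AA1] rests on Kharchenko's PBW theorem [Kh] and Heckenberger's Weyl groupoid [H].

None of these results is used here. The starting point is that $\mathfrak B(M)$ already carries one skew derivation $E_i$ for each row of $(b_{ij})$, and that only the scalars are killed by all of them. Applying maximal powers of the $E_i$ in turn reduces a homogeneous element to a scalar. The resulting string of exponents is additive on products, so finite growth bounds the length of all strings. Twisted commutators complete the $E_i$ to $\mathfrak{sl}_2$-triples. Bounded strings then produce a lowest weight vector, and this forces finite type. Conversely, in finite type a lowest weight vector yields a spanning set of polynomial size.

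The tools have well-known origins. Actions of an enlarged quantum group by derivatives and commutators occur in Majid's work [M, Theorem 3.12]. Lemma 4.1 adapts an argument of Rosso [R]. Strings go back to Berenstein and Zelevinsky [BZ] and were interpreted as valuations by Kaveh [Kav]. The closest use of them known to me is Berenstein's study of Feigin's homomorphisms for $U_q(\mathfrak n)$ [B]. Lemma 5.2 is the usual passage from Serre relations to integrability, and the spanning set is that of a Demazure module. The contribution of this paper is to run these arguments in $\mathfrak B(M)$ itself, with Lemma 4.2 taking the place of PBW theory.

Section 2 fixes notation and states the textbook facts that are needed. Section 3 introduces the skew derivations, Section 4 draws two consequences of finite growth, and Section 5 constructs the $\mathfrak{sl}_2$-triples. The criterion is proved in Section 6, where one degenerate case of its original formulation is also corrected. Section 7 is independent of the others and contains a short proof of the reduction theorem.

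In Sections 2–6 the field $k$ has characteristic zero and $q\in k^\times$ is not a root of unity.

## 2 Basic concepts

### 2.1 Nichols algebras

Let $(M,c)$ be a finite-dimensional braided vector space, and let $c_p$ denote $c$ acting on the factors $p,p+1$ of $M^{\otimes t}$. Put
$$D_t=1+c_1+c_1c_2+\dots+c_1c_2\cdots c_{t-1},\qquad S_0=1,\qquad S_t=(1\otimes S_{t-1})D_t .$$
The Nichols algebra is the quotient $B=\bigoplus_t B(t)$ of the tensor algebra with $B(t)=M^{\otimes t}/\ker S_t$ [AS1, Proposition 2.11]. So for $t\ge1$ the map $D_t$ induces an **injective** map
$$D:B(t)\to M\otimes B(t-1).$$
Set $D(1)=0$. The Gelfand–Kirillov dimension is $\operatorname{GKdim}B=\limsup_t\log\dim B(\le t)/\log t$.

### 2.2 Braidings of exponential type

Let $\mathfrak g$ be a finite-dimensional complex semisimple Lie algebra with simple roots $\alpha_i$, $i\in I$, and weight lattice $\Lambda$. The conventions for $U=U_q(\mathfrak g)$ are those of [J]. In particular
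$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Let $M=\bigoplus_{j\in J}M_j$ be a finite-dimensional $U$-module of type $1$, decomposed into simple modules. Choose a highest weight vector $m_j\in M_j$ and call its weight $\lambda_j$.

Let $v^d=q$ with $v\in k$ and $d\in\mathbb Z$. Inverting $v$ if necessary, assume $d>0$. Write $q^a=v^{da}$ for $a\in\frac1d\mathbb Z$, so that $q^a=1$ only for $a=0$. Fix a symmetric function $\varphi:\Lambda\times\Lambda\to\frac2d\mathbb Z$ such that $\varphi(\lambda+\gamma,\lambda')=\varphi(\lambda,\lambda')+(\gamma,\lambda')$ for all $\gamma$ in the root lattice.

The braiding *of exponential type with function $\varphi$* is given, for $m,m'$ of weights $\lambda,\lambda'$, by
$$c(m\otimes m')=q^{-\varphi(\lambda',\lambda)}\Big(m'\otimes m+\sum_{\mu>0}\Theta_\mu(m'\otimes m)\Big).\tag{1}$$
Here the $\Theta_\mu\in U^-_{-\mu}\otimes U^+_\mu$ are the components of the quasi-$R$-matrix. The map $c$ is a $U$-linear braiding [J, Chapter 7]. Hence $B=\mathfrak B(M)$ is a $U$-module algebra and $D$ is $U$-linear.

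### 2.3 The extended Cartan matrix

Let $P=I\sqcup J$, and enlarge the root lattice to the free abelian group with basis $\alpha_i$, $i\in P$. Extend the symmetric form by
$$(\alpha_i,\alpha_j)=-(\alpha_i,\lambda_j),\qquad(\alpha_j,\alpha_l)=\varphi(\lambda_j,\lambda_l)\qquad(i\in I,\ j,l\in J).$$
The *extended Cartan matrix* has the entries
$$b_{ii}=2,\qquad b_{ij}=\frac{2(\alpha_i,\alpha_j)}{(\alpha_i,\alpha_i)}\quad(i\ne j\in P),$$
where $0/0=0$. It is undefined if a nonzero number has to be divided by zero, and any assertion about it includes that it is defined. It is a generalized Cartan matrix exactly when
$$2(\alpha_i,\alpha_j)\in-\mathbb N_0\cdot(\alpha_i,\alpha_i)\qquad\text{for all }i\ne j\in P.\tag{2}$$

### 2.4 Three standard facts

**(A)** Let $u\in k^\times$ not be a root of unity. Finite-dimensional $U_u(\mathfrak{sl}_2)$-modules are direct sums of the usual simple ones [J, 2.6, 2.9]. Consequently a vector $x\ne0$ in such a module with $Kx=u^hx$ has the following properties. If $h\ge0$ then $F^hx\neq0$, and if $h\le0$ then $E^{-h}x\ne0$. If $Ex=0$ and $x$ lies in the image of $E^a$, then $a\le h$.

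**(B)** An indecomposable generalized Cartan matrix $b$ is of finite type if some vector $\beta\ge0$ satisfies $b\beta\ge0$ and $b\beta\ne0$, the inequalities being coordinatewise [Kac, Theorem 4.3, Proposition 4.9].

**(C)** The longest element $w_0$ of a finite Weyl group reverses the usual order on weights. If $w_0=s_{i_N}\cdots s_{i_1}$ is reduced and $\omega$ is dominant, then $\langle s_{i_{p-1}}\cdots s_{i_1}\omega,\alpha_{i_p}^\vee\rangle\ge0$ for all $p$ [Hu, §10].

## 3 Skew derivations

In this section the operators $K_i$ and $E_i$ are defined for all $i\in P$.

Give the vectors of weight $\lambda_j-\gamma$ in $M_j$ the degree $\alpha_j+\gamma$. By (1) the braiding preserves degrees. So $B=\bigoplus_{\beta\in\mathbb N_0^P}B_\beta$, with $B_0=k$ and all $B_\beta$ finite-dimensional. The word *homogeneous* refers to this grading. Define automorphisms of $B$ by
$$K_ix=q^{-(\alpha_i,\beta)}x\qquad(i\in P,\ x\in B_\beta).$$
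For $i\in I$ this is the given action. For $j\in J$ and $m\in M$ of weight $\lambda$ it reads $K_jm=q^{-\varphi(\lambda_j,\lambda)}m$.

For $\xi\in M^*$ put $\partial_\xi=(\xi\otimes1)D$. Let $\xi_j$ take the value $1$ on $m_j$ and vanish on the other homogeneous components of $M$, and define
$$E_j=\partial_{\xi_j}\qquad(j\in J).$$
Every $E_i$, $i\in P$, has degree $-\alpha_i$, and $E_im_j=\delta_{ij}$.

**Proposition 3.1.**

1. *$E_i(xy)=E_i(x)\,y+K_i(x)\,E_i(y)$ for all $i\in P$ and $x,y\in B$.*
2. *$\bigcap_{i\in P}\ker E_i=k$.*

*Proof.* 1. For $i\in I$ this is the module algebra rule. Let $j\in J$. Since $\xi_j$ vanishes on $F_iM$ for $i\in I$, formula (1) gives $(\xi_j\otimes1)c=K_j\otimes\xi_j$. Therefore
$$(\xi_j\otimes1)D_t=\sum_{p=1}^tK_j^{\otimes(p-1)}\otimes\xi_j\otimes1^{\otimes(t-p)},$$
which implies the rule.

2. Let $x\in B(t)$, $t\ge1$, be killed by all $E_i$. For $i\in I$ the $U$-linearity of $D$ gives
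$$0=\partial_\xi E_ix=\partial_{\xi E_i}x+E_i\partial_{\xi K_i}x .$$
If $\xi$ is homogeneous, then $\xi K_i\in k\xi$, so $\partial_\xi x=0$ implies $\partial_{\xi E_i}x=0$. Thus $\partial_\xi x=0$ for all $\xi=\xi_jE_{i_1}\cdots E_{i_p}$ with $j\in J$ and $i_1,\dots,i_p\in I$. These functionals span $M^*$, because every nonzero weight vector of $M_j$ can be raised to a nonzero multiple of $m_j$. Hence $Dx=0$, and so $x=0$. ∎

For homogeneous $x,y$, part 1 and the $q$-binomial formula yield
$$E_i^e(xy)=\sum_{a+a'=e}\kappa_{a,a'}\,E_i^a(x)\,E_i^{a'}(y)\qquad\text{with all }\kappa_{a,a'}\ne0.\tag{3}$$
Indeed, $\kappa_{a,a'}$ is a power of $v$ times a Gaussian binomial coefficient at $q^{(\alpha_i,\alpha_i)}$, and this parameter is either $1$ or not a root of unity. In particular $E_j^l(m_j^l)\in k^\times$ for $j\in J$.

## 4 Two consequences of finite growth

Assume in this section that $\operatorname{GKdim}B<\infty$.

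**Lemma 4.1.** *The matrix $(b_{ij})$ is a generalized Cartan matrix.*

*Proof.* For $i\in I$ condition (2) holds because the $\lambda_j$ are dominant integral. Suppose that it fails for some $i\in J$ and $j\neq i$. Then there are elements $y_l\in B_{\alpha_j+l\alpha_i}$, $l\ge1$, with
$$E_iy_l=0,\qquad E_jy_l\in k^\times m_i^l .$$
To construct them, start with $y_0=m_j$ if $j\in J$. If $j\in I$, start with $y_1=F_jm_i$, which has the required properties since $(\lambda_i,\alpha_j)\ne0$. Put $y_{l+1}=y_lm_i-m_iK_i(y_l)$. Proposition 3.1 gives $E_iy_{l+1}=K_iy_l-K_iy_l=0$ and
$$E_jy_{l+1}=\big(1-q^{-2(\alpha_i,\alpha_j)-l(\alpha_i,\alpha_i)}\big)E_j(y_l)\,m_i .$$
The scalar is nonzero by assumption.

Let $w$ be a word in $y_1,\dots,y_{l-1}$. Then $E_jw$ is a combination of words in which one letter $y_a$, $a<l$, has been replaced by $m_i^a$, and $E_i$ kills all the other letters. So $E_i^lE_jw=0$, and in the same way $E_i^lE_j(wy_l)\in k^\times w$.

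By induction on $l$, the $2^l$ products $y_1^{e_1}\cdots y_l^{e_l}$ with $e_a\in\{0,1\}$ are therefore linearly independent. They lie in $B(\le2l^2)$, which contradicts polynomial growth. ∎

Fix a sequence $i_1,i_2,\dots$ in which every element of $P$ occurs infinitely often. For homogeneous $x\ne0$ put
$$x_0=x,\qquad x_p=E_{i_p}^{a_p}x_{p-1},\quad\text{with $a_p$ maximal such that }x_p\neq0 .$$
The sequence $\nu(x)=(a_1,a_2,\dots)$ is the *string* of $x$. Almost all $a_p$ vanish, since the $E_i$ lower degrees. The eventual value of $x_p$ is killed by all $E_i$, so it is a nonzero scalar.

**Lemma 4.2.** *There is an $N$ such that every string vanishes after its first $N$ entries.*

*Proof.* For a finitely supported sequence $a$ write $E^a=\cdots E_{i_2}^{a_2}E_{i_1}^{a_1}$. Then $\nu(x)$ is the lexicographically largest $a$ with $E^ax\ne0$. Elements with distinct strings are linearly independent: apply $E^a$ to a relation, with $a$ the largest string occurring in it.

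By iteration, (3) also holds for the operators $E^e$. If $e>\nu(x)+\nu(y)$, every term vanishes. If $e=\nu(x)+\nu(y)$, exactly one term remains, and it is a nonzero scalar. Hence $xy\neq0$ and
$$\nu(xy)=\nu(x)+\nu(y).$$
Suppose that $\nu(z_1),\dots,\nu(z_s)$ are linearly independent over $\mathbb Q$. Then the monomials $z_1^{e_1}\cdots z_s^{e_s}$ have distinct strings and are linearly independent. Those with exponents less than $t$ give $t^s$ elements of $B(\le Ct)$ for a constant $C$, so $s\le\operatorname{GKdim}B$.

Thus all strings lie in the $\mathbb Q$-span of finitely many of them. Choose $N$ beyond the supports of these. ∎

## 5 Lowering operators

Assume in this section that $(b_{ij})$ is a generalized Cartan matrix and that $(\alpha_i,\alpha_i)>0$ for all $i\in P$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Fix an integer $n\ge1$. Set $n_i=0$ for $i\in I$ and $n_i=n$ for $i\in J$. The operator $\tilde K_i=q_i^{n_i}K_i$ acts on $B_\beta$ as $q_i^{h_i(\beta)}$, where
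$$h_i(\beta)=n_i-\sum_{j\in P}b_{ij}\beta_j .$$
For $i\in I$ keep the given operator $F_i$. For $j\in J$ define
$$R_jx=xm_j,\qquad R_j'x=m_jK_j^{-1}(x),\qquad F_j=\frac{q_j^{\,n}R_j-q_j^{-n}R_j'}{q_j-q_j^{-1}} .$$
Every $F_i$, $i\in P$, has degree $\alpha_i$.

**Lemma 5.1.** *For all $i,j\in P$,*
$$[E_i,F_j]=\delta_{ij}\,\frac{\tilde K_i-\tilde K_i^{-1}}{q_i-q_i^{-1}} .$$

*Proof.* For $j\in J$ the Leibniz rule gives $[E_i,R_j]=\delta_{ij}K_i$ and $[E_i,R_j']=\delta_{ij}K_i^{-1}$. For $i,j\in I$ the formula is a relation of $U$. For $i\in J$ and $j\in I$ one has $\xi_iF_j=0$, so
$$E_iF_j=(\xi_i\otimes1)(F_j\otimes K_j^{-1}+1\otimes F_j)D=F_jE_i.\qquad∎$$

Let $L_n\subset B$ be the span of all vectors $F_{j_1}\cdots F_{j_p}1$ with $p\ge0$ and $j_1,\dots,j_p\in P$. It is graded. By Lemma 5.1 it is a $U_{q_i}(\mathfrak{sl}_2)$-module under $E_i,F_i,\tilde K_i$ for each $i\in P$.

**Lemma 5.2.** *For each $i\in P$, the module $L_n$ is a sum of finite-dimensional submodules. In particular (A) applies to it.*

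*Proof.* As $E_i$ is locally nilpotent, it suffices to show that $F_i$ is locally nilpotent on $L_n$. Lemma 5.1 gives $E_iF_i^a1=[a]_{q_i}[n_i+1-a]_{q_i}F_i^{a-1}1$. So $F_i^{n_i+1}1$ is killed by all $E_p$, $p\in P$, and vanishes by Proposition 3.1.

Let $j\ne i$, and put $s=q^{(\alpha_i,\alpha_j)}$ and $u=q_i^2$. Define operators
$$Y_0=F_j,\qquad Y_{l+1}=F_iY_l-su^lY_lF_i .$$
They commute with $E_p$ for $p\ne i,j$. Their degrees give $\tilde K_iY_l=s^{-1}u^{-l}Y_l\tilde K_i$, and likewise $\tilde K_iF_i=u^{-1}F_i\tilde K_i$ and $\tilde K_jF_i=s^{-1}F_i\tilde K_j$. Induction on $l\ge1$ now yields
$$(q_i-q_i^{-1})[E_i,Y_l]=\sum_{a=0}^{l-1}(s^{-1}u^{-a}-su^a)\;Y_{l-1}\tilde K_i ,$$
$$(q_j-q_j^{-1})[E_j,Y_l]=-\prod_{a=0}^{l-1}(1-s^2u^a)\;F_i^l\tilde K_j^{-1}.$$
Take $l=1-b_{ij}$, so that $s^2u^{l-1}=1$. The product vanishes. So does the sum, because $s^{-1}u^{-a}=su^{l-1-a}$. Thus $Y_l$ has nonzero degree and commutes with all $E_p$. Proposition 3.1 and induction on the degree of $x$ give $Y_lx=0$ for all $x\in B$.

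By the recursion, $F_i^eF_j$ is therefore a combination of the $Y_aF_i^{e-a}$ with $a\le-b_{ij}$. So the space of vectors killed by a power of $F_i$ is stable under every $F_j$. It contains $1$, and hence it contains $L_n$. ∎

**Lemma 5.3.** *Every $B_\beta$ is contained in some $L_n$.*

*Proof.* Let $C$ be the smallest subspace that contains $1$ and is stable under the $F_i$, $i\in I$, and the $R_j$, $j\in J$. It is graded. The identity
$$x\,F_i(m)=F_i(xm)-F_i(x)K_i^{-1}(m)\qquad(i\in I)$$
shows that the property $Cm\subset C$ passes from a weight vector $m$ to $F_im$. It holds for the $m_j$. Thus $CM\subset C$ and $C=B$.

Choose words in these operators whose values on $1$ form a basis of $B_\beta$. In these words replace each $R_j$ by $R_j-z^{d(\alpha_j,\alpha_j)}R_j'$. The determinant of the resulting vectors is a polynomial in $z$ which is nonzero at $z=0$. It is therefore nonzero at $z=v^{-n}$ for some $n\ge1$. For this $z$ the substituted operators are nonzero multiples of the $F_j$. ∎

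## 6 The Gelfand–Kirillov dimension

The following lemma disposes of the indices excluded in Section 5.

**Lemma 6.1.** *Assume (2), and let $j\in J$ satisfy $(\alpha_j,\alpha_j)\le0$. Then $\lambda_j=0$, and $(\alpha_j,\alpha_i)=0$ for all $i\ne j$.*

*Proof.* By (2), $(\alpha_j,\alpha_i)\ge0$ for all $i\neq j$. Taking $i\in I$ gives $\lambda_j=0$, since $\lambda_j$ is dominant. Suppose that $(\alpha_j,\alpha_i)>0$ for some $i\in J\setminus\{j\}$. Then $(\alpha_i,\alpha_i)<0$ by (2), so $\lambda_i=0$ as well. But now $(\alpha_j,\alpha_i)=\varphi(0,0)=(\alpha_j,\alpha_j)\le0$, a contradiction. ∎

**Theorem 6.2** (Ufer). *Let $M$ be a finite-dimensional $U_q(\mathfrak g)$-module of type $1$ with a braiding of exponential type whose function $\varphi$ is symmetric. Then $\operatorname{GKdim}\mathfrak B(M)<\infty$ if and only if $(b_{ij})$ is a Cartan matrix of finite type.*

*Proof.* By Lemma 4.1 either condition implies (2), so assume (2).

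Suppose that $(\alpha_j,\alpha_j)\le0$ for some $j\in J$, and put $M'=\bigoplus_{l\ne j}M_l$. By Lemma 6.1 and (1), $M_j=km_j$, and $c$ is the flip on $M_j\otimes M'$ and on $M'\otimes M_j$. Hence $B$ is generated by its subalgebra $\mathfrak B(M')$ and the central element $m_j$. The two Gelfand–Kirillov dimensions therefore differ by at most $1$, while the two matrices differ by a block of type $A_1$. Removing all such summands, one may assume that Section 5 applies.

**The if-part.** Regard the $\alpha_i$, $i\in P$, as the simple roots of the root system of $(b_{ij})$, and fix a reduced expression $w_0=s_{i_N}\cdots s_{i_1}$. Given $n$, let $\omega$ be the weight with $\langle\omega,\alpha_i^\vee\rangle=n_i$, and give $B_\beta$ the weight $\omega-\beta$.

By (A) the set of weights of $L_n$ is invariant under the Weyl group. All these weights are $\le\omega$, so all are $\ge w_0\omega$. By (A) and (C) there are exponents $e_p\geq0$ such that
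$$y=F_{i_N}^{e_N}\cdots F_{i_1}^{e_1}1$$
is nonzero of weight $w_0\omega$. Hence $F_iy=0$ for all $i\in P$.

Let $Z$ be the span of all words in the $E_i$ applied to $y$. It is stable under the $F_i$ by Lemma 5.1, and it contains $1$ by Proposition 3.1. Therefore $L_n\subset Z$.

Let $Z'$ be the span of the vectors $F_{i_N}^{a_N}\cdots F_{i_1}^{a_1}1$, $a\in\mathbb N_0^N$. It contains $y$. It is stable under each $E_i$, because commuting $E_i$ to the right only deletes a letter $F_i$. Therefore $Z\subset Z'$.

Thus $L_n\subset Z'$, and Lemma 5.3 gives
$$\dim B_\beta\le\#\Big\{a\in\mathbb N_0^N:\ \sum_pa_p\alpha_{i_p}=\beta\Big\}\qquad\text{for all }\beta .$$
The degrees occurring in $B(\le t)$ satisfy $\sum_i\beta_i\le Ct$ for a constant $C$. So $\dim B(\le t)\le(Ct+1)^N$.

**The only-if-part.** Take the sequence $(i_p)$ and the number $N$ of Lemma 4.2, and let $n=1$. For homogeneous $0\ne x\in L_1$ consider the elements $x_p\in L_1$ that define its string. Since $E_{i_p}x_p=0$, fact (A) gives
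$$0\le a_p\le h_{i_p}(\deg x_p).$$
Moreover $\deg x_N=0$ and $\deg x_{p-1}=\deg x_p+a_p\alpha_{i_p}$. Descending induction on $p$ leaves only finitely many possibilities for $\deg x$.

So $L_1$ has a maximal degree $\beta$, and all $F_i$ kill $L_1\cap B_\beta$. By (A), $h_i(\beta)\le0$ for all $i\in P$. This means that
$$\sum_jb_{ij}\beta_j\ge0\quad(i\in I),\qquad\sum_jb_{ij}\beta_j\ge1\quad(i\in J).$$
By (B) every indecomposable block of $(b_{ij})$ that meets $J$ is of finite type. The remaining blocks are blocks of the Cartan matrix of $\mathfrak g$. ∎

**Remark 6.3.** The criterion in [U1] also lists the condition that $c$ be of *strong* exponential type: if $\varphi(\lambda_j,\lambda_j)\le0$, then $\lambda_j=0$ and $\varphi(\lambda_j,\lambda_l)=0$ for all $l$. Under this condition $(b_{ij})$ is defined and agrees with the matrix of [U1], so the if-part there is contained in Theorem 6.2.

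Conversely, Lemmas 4.1 and 6.1 derive the condition from finite growth for all $l\ne j$. For $l=j$ it follows as well, unless $M$ has a trivial summand and $\varphi(0,0)<0$. In that case the requirement for $l=j$ has to be dropped, as the example $M=k$, $\mathfrak B(M)=k[x]$ shows. Theorem 6.2 is thus the full criterion of [U1], with this one correction.

### 6.1 Simple modules

Let $\mathfrak g$ be simple and let $M$ be simple of highest weight $\lambda$, with $J=\{\star\}$. If $\lambda=0$ then $B=k[x]$. Otherwise the extended diagram is connected. A connected diagram of finite type is a tree, so for finite growth $\star$ must be an end vertex, joined to a single $i\in I$. With $\varpi_i$ the fundamental weight, Section 2.3 gives
$$\lambda=-b_{i\star}\varpi_i,\qquad\varphi(\lambda,\lambda)=\frac{b_{i\star}}{b_{\star i}}(\alpha_i,\alpha_i).$$
Conversely these values reproduce the matrix. All cases of finite growth are therefore found by deleting an end vertex from a connected Dynkin diagram. Up to diagram automorphisms, and in the numbering of [Hu], they are the following.

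| $\mathfrak g$ | $\lambda$ | $\varphi(\lambda,\lambda)/(\alpha_i,\alpha_i)$ | Type of $(b_{ij})$ |
|---|---|---|---|
| $A_r,\ B_r,\ C_r,\ D_r$ | $\varpi_1$ | $1$ | $A_{r+1},\ B_{r+1},\ C_{r+1},\ D_{r+1}$ |
| $A_r$ | $\varpi_1$ | $1/2$ | $B_{r+1}$ |
| $A_r$ | $2\varpi_1$ | $2$ | $C_{r+1}$ |
| $A_r,\ r\ge3$ | $\varpi_2$ | $1$ | $D_{r+1}$ |
| $A_r,\ r=5,6,7$ | $\varpi_3$ | $1$ | $E_{r+1}$ |
| $D_r,\ r=5,6,7$ | $\varpi_r$ | $1$ | $E_{r+1}$ |
| $E_r,\ r=6,7$ | $\varpi_r$ | $1$ | $E_{r+1}$ |
| $B_3,\ C_3$ | $\varpi_3$ | $1$ | $F_4$ |
| $A_1$ | $\varpi_1$ | $1/3$ | $G_2$ |
| $A_1$ | $3\varpi_1$ | $3$ | $G_2$ |

The extensions $B_2=C_2\subset C_3$ and $B_3\subset F_4$ do occur. They are excluded in the March 2004 version of [U1], where $(\lambda,\alpha_i)$ is required to be an integer instead of $2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$.

## 7 The reduction theorem

In this section $k$ is any field and $H$ is a Hopf algebra with bijective antipode. Let $V\in{}^H_H\mathcal{YD}$, and grade $A=\mathfrak B(V)\#H$ by $\deg V=1$ and $\deg H=0$. Let $M=\bigoplus_{t\ge1}M(t)$ be a Yetter–Drinfeld module over $A$ whose action and coaction $\delta$ are graded. Put
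$$M_H=\{m\in M:\ \delta(m)\in H\otimes M\}.$$
The module $M$ is *of highest weight* if $M_H=M(1)$ and $M=A\cdot M_H$.

The braiding of $M$ preserves degrees, and hence so do the symmetrizers. So the grading of $M$ extends to $Q=\mathfrak B(M)$, and the biproduct $T=Q\#A$ is a graded Hopf algebra with $T(0)=H$. Let
$$\pi=\varepsilon\otimes1:T\to A,\qquad\theta=1\otimes\varepsilon:T\to Q .$$
The following properties of a biproduct are standard [AS1, Section 1.5]. The subalgebra $Q$ consists of the $x\in T$ with $(1\otimes\pi)\Delta x=x\otimes1$. Its comultiplication is $(\theta\otimes1)\Delta$, its coaction is $(\pi\otimes1)\Delta$, and $A$ acts on it by the adjoint action.

The *braided biproduct* $B=\mathfrak B(M)\#\mathfrak B(V)$ is the algebra $Q\otimes\mathfrak B(V)\otimes1$ of right coinvariants of the projection $T\to H$. By Radford's theorem (loc. cit.) it is a graded Hopf algebra in ${}^H_H\mathcal{YD}$, and $T=B\#H$.

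The proof below checks the defining properties of a Nichols algebra, as Ufer's does. The structure maps of $B$ and the computation in coordinates are replaced by three projections of a single identity.

**Theorem 7.1** (Ufer). *If $M$ is of highest weight, then*
$$\mathfrak B(M)\#\mathfrak B(V)\cong\mathfrak B(M_H\oplus V)$$
*as graded Hopf algebras in ${}^H_H\mathcal{YD}$.*

*Proof.* One has $B(0)=k$ and $B(1)=M_H\oplus V$. It must be shown that $B(1)$ generates $B$, and that $B$ has no nonzero primitive element of degree $t\ge2$.

The subalgebra $B'$ generated by $B(1)$ is $H$-stable, so $B'\#H$ is a subalgebra of $T$. It contains $A$ and $M_H$, and hence $\operatorname{ad}(A)M_H=M$. Thus $B'\#H=T$ and $B'=B$.

Let $X$ be the $H$-subcomodule of primitive elements in $B(t)$, $t\ge2$. The map $\pi$ sends $X$ to primitive elements of degree $t$ in $\mathfrak B(V)$, so $\pi(X)=0$. The coproduct in $T$ of $x\in X$ is
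$$\Delta x=x\otimes1+x_{(-1)}\otimes x_{(0)},\qquad x_{(-1)}\otimes x_{(0)}\in H\otimes X .$$
Applying $1\otimes\pi$ gives $X\subset Q$. Applying $\theta\otimes1$ shows that $X$ consists of primitive elements of $Q$, so $X\subset M$. Applying $\pi\otimes1$ gives $X\subset M_H=M(1)$. Since $t\ge2$, it follows that $X=0$. ∎
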